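\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\image}{\mathrm{Im}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\uc}{\mathbf{c}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\up}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
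\newcommand{\uz}{\mathbf{z}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\uR}{\mathbf{R}}

\begin{document}

\title[Compactness and connectedness of spectra]
{A short proof that Diophantine approximation spectra
are compact and connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a family of exponents of Diophantine approximation
consists of its values at the points of $\bR^n$ with $\bQ$-linearly
independent coordinates.  Roy proved that, in the setting of
parametric geometry of numbers, every spectrum is compact and
connected.  We give a short proof based on one elementary deformation
of $n$-systems, which applies the same piecewise affine function to
all components.  The proof also shows that every spectrum is
path-connected.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Few spectra of exponents of Diophantine approximation are known
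explicitly.  Nevertheless, Roy showed in \cite{R2017} that all those
which arise from parametric geometry of numbers are compact and
connected.  We first recall his theorem, in his notation, and then
explain how its proof can be simplified.

Throughout, $n\ge 2$ is an integer.  For a non-zero $\uu\in\bR^n$ and
for $q\ge 0$, let $L_{\uu,1}(q)\le\cdots\le L_{\uu,n}(q)$ be the
logarithms of the successive minima, with respect to $\bZ^n$, of the
convex body
\[
 \{\ux\in\bR^n\,;\, \ux\cdot\ux\le 1,\ |\ux\cdot\uu|\le e^{-q}\}.
\]
These numbers are non-negative, and their sum is $q+O(1)$ by
Minkowski's second theorem.  Schmidt and Summerer
\cite{SS2009,SS2013} observed that the classical exponents of $\uu$
can be read from the behavior at infinity of the map
$\uL_\uu=(L_{\uu,1},\dots,L_{\uu,n})$.  For instance, the exponents
of Laurent \cite{La2009b} are linear fractional functions of the
lower and upper limits of the ratios
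$(L_{\uu,1}(q)+\cdots+L_{\uu,i}(q))/q$ with $1\le i<n$.  Their joint
spectrum is known for $n=3$ \cite{La2009}, and the spectrum of the
lower limits alone is known for all $n$ \cite{R2016}.  The following
definition from \cite{R2017} covers all such families, since an upper
limit becomes a lower limit after a change of sign.

\begin{definition}
\label{intro:def:spectrum}
For a linear map $T=(T_1,\dots,T_m)\colon\bR^n\to\bR^m$, put
\[
 \mu_T(\uL_\uu)
 =\Big(\liminf_{q\to\infty}\frac{T_i(\uL_\uu(q))}{q}\Big)_{1\le i\le m}.
\]
As $\uu$ ranges over $\bR^n\setminus\{0\}$, these points form a set
$\image(\mu_T)$.  Those for which the coordinates of $\uu$ are
linearly independent over $\bQ$ form the \emph{spectrum}
$\image^*(\mu_T)$.
\end{definition}

\begin{theorem}
\label{intro:thm:main}
For every linear map $T\colon\bR^n\to\bR^m$, the spectrum
$\image^*(\mu_T)$ is compact and path-connected, and $\image(\mu_T)$
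is compact.  For each $n\ge 2$, there is a choice of $T$ for which
$\image(\mu_T)$ is not connected.
\end{theorem}

This contains \cite[Theorem 1.2]{R2017}, where the spectrum is shown
to be compact and connected.  For $n\le 3$, path-connectedness follows
from that result because spectra are then semi-algebraic
\cite{R2017}, a property that we do not revisit here.  For $n\ge 4$
they need not be semi-algebraic, by work of Rivard-Cooke and Roy
\cite{RR2020}, and path-connectedness appears to be new.

We derive the theorem from a statement in which $T$ plays no role.
Consider the simplex
\[
 \Sigma=\{\ux\in\bR^n\,;\, 0\le x_1\le\cdots\le x_n=1\},
\]
and write $\pi(\ux)=\ux/x_n$ for any $\ux\in\bR^n$ with $x_n>0$.  We
measure distances in $\Sigma$ with the maximum norm.  The non-empty
compact subsets of $\Sigma$ form a compact metric space $\cH$ for the
corresponding Hausdorff distance, denoted $\dist$.

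\begin{definition}
\label{intro:def:limit}
The \emph{limit set} $\Omega(\uL_\uu)\in\cH$ is the set of limit
points of $\pi(\uL_\uu(q))$ as $q\to\infty$.  We write $\cX$ for the
collection of the sets $\Omega(\uL_\uu)$ attached to the points
$\uu\in\bR^n$ with $\bQ$-linearly independent coordinates.
\end{definition}

Up to a central projection, $\Omega(\uL_\uu)$ is the set
$\mathcal{F}(\uL_\uu)$ of \cite[Definition 1.3]{R2017}.

\begin{theorem}
\label{intro:thm:X}
The subspace $\cX$ of $\cH$ is compact and path-connected.
\end{theorem}

Like the original proof, ours starts from the theorem of \cite{R2015}
which replaces the maps $\uL_\uu$ by piecewise linear maps called
$n$-systems.  This is the only non-elementary result that we use.
The main difficulty is then to join two pieces of $n$-systems whose
ends match only approximately.  In \cite[\S\S5--8]{R2017}, one piece
is translated, the other is extended one coordinate at a time through
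a case analysis of its switch points, and the resulting errors are
balanced against each other.  Connectedness is obtained there through
approximation by self-similar systems.

Here, the joining is done by Lemma \ref{move:lemma}.  It moves the
start of a piece to any prescribed position, leaves its end in place,
and changes the image of the piece in $\Sigma$ by no more than the
displacement of the start.  Since this displacement need not be small,
the lemma also produces paths in $\cX$ directly, and self-similar
systems are not needed.

Several ideas are borrowed from Roy.  He noticed that a strictly
increasing continuous function may be applied to all components of an
$n$-system \cite[Proposition 3.4]{R2017}, and used this with power
functions to deform self-similar systems.  Our observation is that the
same operation, with a non-decreasing interpolating function, solves
the joining problem.  The selection of pieces in Section
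\ref{sec:compact} follows the plan of \cite[\S\S4 and 8]{R2017}, where
the compactness of $\cX$ is implicit, and the passage from
$\image^*(\mu_T)$ to $\image(\mu_T)$ follows
\cite[Lemma 8.6]{R2017}.  Systems passing through prescribed
directions, as in Lemma \ref{paths:lemma}, were constructed in another
way in \cite[\S5]{R2016}.  We prove all that we need of these facts.

Section \ref{sec:blocks} describes $\cX$ in terms of pieces of
$n$-systems that we call blocks, and Section \ref{sec:move} presents
their deformation.  The two halves of Theorem \ref{intro:thm:X} are
proved in Sections \ref{sec:compact} and \ref{sec:paths}, which are
independent of each other.  Theorem \ref{intro:thm:main} is deduced in
Section \ref{sec:spectra}.

\section{Systems, walks and blocks}
\label{sec:blocks}

We write $\ue_1,\dots,\ue_n$ for the standard basis of $\bR^n$, and
use the following form of a notion due to Schmidt and Summerer
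\cite{SS2013}.

\begin{definition}
\label{blocks:def:system}
An \emph{$n$-system} is a map
$\uP=(P_1,\dots,P_n)\colon[q_0,\infty)\to\bR^n$ for which there exist
an unbounded sequence $q_0<q_1<\cdots$ and indices $j_1,j_2,\ldots$
in $\{1,\dots,n\}$ such that
\begin{itemize}
\item[(S1)] $0\le P_1(q)\le\cdots\le P_n(q)$ and
  $P_1(q)+\cdots+P_n(q)=q$ for all $q\ge q_0$;
\item[(S2)] for each $i\ge1$, all components except $P_{j_i}$ are
  constant on $[q_{i-1},q_i]$;
\item[(S3)] $P_{j_{i+1}}(q_i)\le P_{j_i}(q_i)$ for each $i\ge 1$.
\end{itemize}
It is \emph{proper} if $P_1$ is unbounded.
\end{definition}

In view of (S1), condition (S3) is automatic when $j_{i+1}\le j_i$,
and otherwise it means that $P_{j_i}(q_i)=\cdots=P_{j_{i+1}}(q_i)$.
So this is the usual notion of an $n$-system on a closed half-line
\cite[Definition 2.1]{R2017}.  The next statement comes from
\cite[Theorems 1.3 and 8.1]{R2015}; see also
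\cite[Theorem 2.3]{RR2020}.  In part (i), one takes a rigid system of
mesh $1$.

\begin{theorem}[Roy]
\label{blocks:thm:Roy}
{\rm (i)} Given a non-zero $\uu\in\bR^n$, there is an $n$-system $\uP$
such that $\uP-\uL_\uu$ is bounded and such that $\uP(q)$ has $n$
distinct coordinates whenever $q\notin\bZ$.

{\rm (ii)} Given an $n$-system $\uP$, there is a non-zero
$\uu\in\bR^n$ such that $\uP-\uL_\uu$ is bounded.

In both cases, $\uP$ is proper exactly when the coordinates of $\uu$
are linearly independent over $\bQ$.
\end{theorem}

We define $\mu_T(\uP)$ and $\Omega(\uP)$ as for $\uL_\uu$.  Neither
changes under a bounded perturbation, since $P_n(q)\ge q/n$.  Thus
$\cX$ consists of the limit sets of the proper $n$-systems.

By (S1), an $n$-system is determined by its image, a polygonal line.
It is convenient to forget the parameter and to allow sides of length
zero.  Put
\[
 \Gamma=\{\ux\in\bR^n\,;\,0<x_1\le\cdots\le x_n\}
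 \et
 \Sigma^+=\Sigma\cap\Gamma.
\]

\begin{definition}
\label{blocks:def:walk}
A \emph{walk} $W$ is a finite or infinite sequence of \emph{vertices}
$\ua^{(0)},\ua^{(1)},\ldots$ in $\Gamma$, together with an \emph{index}
$j_i\in\{1,\dots,n\}$ for each \emph{step} $[\ua^{(i-1)},\ua^{(i)}]$,
such that
\begin{itemize}
\item[(W1)] $\ua^{(i)}-\ua^{(i-1)}$ is a non-negative real multiple of
  $\ue_{j_i}$;
\item[(W2)] $a^{(i)}_{j_{i+1}}\le a^{(i)}_{j_i}$ at each vertex
  $\ua^{(i)}$ between two steps.
\end{itemize}
Its \emph{trace} $\tr W$ is the image under $\pi$ of the union of its
steps, viewed as line segments.  If $W$ has first vertex $\ua$ and
last vertex $\ub$, we say that it goes \emph{from $\pi(\ua)$ to
$\pi(\ub)$}.  We call it a \emph{block} if moreover $j_1=1$ and
$b_1\ge 2a_n$.
\end{definition}

\noindent
\textbf{Concatenation.}
Multiplying a walk by a positive constant gives a walk with the same
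trace, and takes blocks to blocks.  Let $W$ be a finite walk from
$\ux$ to $\uy$ with first index $1$, and let $B$ be a block from $\uy$
to $\uz$.  Rescale $B$ so that it begins at the last vertex of $W$,
and append it to $W$.  Condition (W2) holds at the junction because
the first index of $B$ is $1$.  As coordinates do not decrease along
$W$, the result is a block from $\ux$ to $\uz$.  We denote it by $WB$.
Its trace is $\tr W\cup\tr B$.

\smallskip
\noindent
\textbf{Upper limits.}
For a sequence $(E_k)$ in $\cH$, let $\limsup E_k\in\cH$ be the set of
limit points of the sequences $(\up^{(k)})$ with $\up^{(k)}\in E_k$.
Equivalently, it is the intersection over all $r$ of the closures of
the sets $\bigcup_{k\ge r}E_k$.  For two such sequences, we have
\begin{equation}
\label{blocks:eq:limsup}
 \dist(\limsup E_k,\,\limsup E'_k)
 \le \limsup_{k\to\infty}\,\dist(E_k,E'_k).
\end{equation}
Indeed, if points of the sets $E_k$ converge along a subsequence, then
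nearest points in the sets $E'_k$ converge along a further
subsequence, and vice versa.  In particular, if $E_k$ tends to $F$ in
$\cH$, then $\limsup E_k=F$.

\smallskip
A \emph{chain} is a sequence of blocks $(B_k)_{k\ge1}$ where $B_k$
goes from $\ux^{(k)}$ to $\ux^{(k+1)}$, for some points
$\ux^{(k)}\in\Sigma^+$ called its \emph{nodes}.

\begin{proposition}
\label{blocks:prop}
A set $F$ belongs to $\cX$ if and only if $F=\limsup\tr B_k$ for some
chain $(B_k)$.  This chain can be chosen so that each of its nodes has
$n$ distinct coordinates.
\end{proposition}

\begin{proof}
Let $F\in\cX$, and write $F=\Omega(\uP)$ with $\uP$ proper and as in
Theorem \ref{blocks:thm:Roy}\,(i).  Since $P_1$ is unbounded,
infinitely many intervals $[q_{i-1},q_i]$ have $j_i=1$.  In the
interiors of such intervals, choose non-integers $v_1<v_2<\cdots$ with
$P_1(v_1)>0$ and $P_1(v_{k+1})\ge 2P_n(v_k)$ for each $k$.  Inserting
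them among the $q_i$ preserves (S2) and (S3).  Then the points
$\uP(q_i)$ with $v_k\le q_i\le v_{k+1}$ are the vertices of a block
$B_k$.  These blocks form a chain whose nodes $\pi(\uP(v_k))$ have
distinct coordinates, and
\begin{equation}
\label{blocks:eq:trace}
 \tr B_k=\pi\big(\uP([v_k,v_{k+1}])\big) \quad (k\ge 1).
\end{equation}
As $v_k\to\infty$, this gives $\Omega(\uP)=\limsup\tr B_k$.

Conversely, a chain $(B_k)$ yields an infinite walk $B_1B_2\cdots$.
Its first coordinate tends to infinity, as it at least doubles along
each block.  Say that the $i$-th step starts at height
$a^{(i-1)}_{j_i}$ and ends at height $a^{(i)}_{j_i}$.  Then (W2) says
that no step starts higher than the preceding one ends.  A step of
length zero starts and ends at the same height, so (W2) survives the
removal of all such steps.  The remaining polygonal line, parametrized
by the sum of the coordinates, is therefore a proper $n$-system $\uP$.
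It satisfies \eqref{blocks:eq:trace}, where $v_k$ is the parameter at
which the $k$-th block begins.  So
$\limsup\tr B_k=\Omega(\uP)\in\cX$.
\end{proof}

\section{Moving the start of a block}
\label{sec:move}

Let $\nu\colon(0,\infty)\to(0,\infty)$ be continuous and
non-decreasing, and write $\nu(\up)=(\nu(p_1),\dots,\nu(p_n))$ for
$\up\in\Gamma$.  Conditions (W1) and (W2) consist of equalities and
weak inequalities between coordinates.  So $\nu$ transforms any walk
$W$ into a walk $\nu(W)$ with the same indices.  By continuity and
monotonicity, it maps each step of $W$ onto the corresponding step of
$\nu(W)$.  This leads to our main tool.

\begin{lemma}
\label{move:lemma}
Let $B$ be a block from $\ux$ to $\uy$, where $\ux$ has $n$ distinct
coordinates.  To each $\uz\in\Sigma^+$ one can attach a block $B[\uz]$
from $\uz$ to $\uy$, in such a way that $\tr B[\ux]=\tr B$ and
\[
 \dist\big(\tr B[\uz],\,\tr B[\uz']\big)\le\|\uz-\uz'\|_\infty
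 \quad (\uz,\uz'\in\Sigma^+).
\]
\end{lemma}

\begin{proof}
Rescale $B$ so that its first vertex is $\ux$.  Let $\nu_\uz$ be the
function which satisfies
\[
 \nu_\uz(0)=0,\qquad
 \nu_\uz(x_j)=z_j \quad (1\le j\le n),\qquad
 \nu_\uz(t)=t \quad (t\ge 1),
\]
and is affine between consecutive terms of $0<x_1<\cdots<x_n=1$.
Since $0<z_1\le\cdots\le z_n=1$, it is continuous, non-decreasing and
positive on $(0,\infty)$.  Put $B[\uz]=\nu_\uz(B)$.  This walk begins
at $\uz$.  It has the same last vertex as $B$, because all coordinates
of that vertex are at least $2$.  So it is a block from $\uz$ to
$\uy$.  Moreover $B[\ux]=B$, since $\nu_\ux$ is the identity.

We have $|\nu_\uz-\nu_{\uz'}|\le\|\uz-\uz'\|_\infty$ at
$0,x_1,\dots,x_n$, and thus everywhere.  Any point $\up$ on a step of
$B$ has $p_n\ge 1$, so both functions fix $p_n$, and
\[
 \big\|\pi(\nu_\uz(\up))-\pi(\nu_{\uz'}(\up))\big\|_\infty
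 =\frac{\|\nu_\uz(\up)-\nu_{\uz'}(\up)\|_\infty}{p_n}
 \le\|\uz-\uz'\|_\infty.
\]
As $\up$ varies, the two points on the left run through the two
traces.
\end{proof}

\section{Compactness of the space of limit sets}
\label{sec:compact}

We first approximate a limit set by the trace of a single block which
nearly closes up.

\begin{lemma}
\label{compact:lemma}
Let $F\in\cX$ and $\epsilon>0$.  There is a block $B$, from a point
$\ux$ with $n$ distinct coordinates to a point $\uy$, such that
$\|\ux-\uy\|_\infty\le\epsilon$ and $\dist(\tr B,F)\le\epsilon$.
\end{lemma}

\begin{proof}
Write $F=\limsup\tr B_k$ for a chain whose nodes $\ux^{(k)}$ have
distinct coordinates.  As $\Sigma$ is compact, there is an infinite
set $I$ such that the nodes $\ux^{(k)}$ with $k\in I$ are within
$\epsilon$ of each other.  For the same reason, we can choose $r\in I$
so large that $\tr B_k$ lies in the $\epsilon$-neighborhood of $F$ for
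all $k\ge r$.  Cover $F$ by finitely many open balls of radius
$\epsilon/2$ centered in $F$.  Each of them meets $\tr B_k$ for some
$k\ge r$.  So, for $s\in I$ large enough, they all meet the trace of
$B=B_r\cdots B_{s-1}$.  This block goes from $\ux^{(r)}$ to
$\ux^{(s)}$ and has the stated properties.
\end{proof}

\begin{proposition}
\label{compact:prop}
The space $\cX$ is compact.
\end{proposition}

\begin{proof}
It suffices to show that $\cX$ is closed in $\cH$.  Suppose that
$F_k\in\cX$ tends to $F\in\cH$.  Lemma \ref{compact:lemma}, applied to
$F_k$ with $\epsilon=1/k$, gives blocks $B_k$ from $\ux^{(k)}$ to
$\uy^{(k)}$ with $\tr B_k\to F$.  After passing to a subsequence, we
may assume that $\ux^{(k)}$ converges.  Then $\uy^{(k)}$ has the same
limit.  For $k\ge2$, the block $B'_k=B_k[\uy^{(k-1)}]$ goes from
$\uy^{(k-1)}$ to $\uy^{(k)}$, so these blocks form a chain.  By Lemma
\ref{move:lemma},
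\[
 \dist(\tr B'_k,\tr B_k)
 \le\|\uy^{(k-1)}-\ux^{(k)}\|_\infty\longrightarrow 0.
\]
Thus $\tr B'_k\to F$, and $F=\limsup\tr B'_k$ belongs to $\cX$ by
Proposition \ref{blocks:prop}.
\end{proof}

\begin{remark}
In the notation of Lemma \ref{compact:lemma}, the block $B[\uy]$ goes
from $\uy$ to $\uy$.  Repeating it gives a proper $n$-system $\uP$
with $\uP(\rho q)=\rho\uP(q)$ for some $\rho>1$, and with
$\dist(\Omega(\uP),F)\le2\epsilon$.  This recovers the density of
self-similar systems \cite[Theorem 7.1]{R2017}, apart from the
rigidity condition included there.  We will not use it.
\end{remark}

\section{Paths of limit sets}
\label{sec:paths}

We now connect each limit set to the whole simplex $\Sigma$, by
letting a detour grow at every node of a chain.  The detours are
provided by the next lemma, where $N=n(n+1)/2$.

\begin{lemma}
\label{paths:lemma}
For any $\ux,\uz\in\Sigma^+$, there is a block from $\ux$ to $\uz$
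with $N$ steps.
\end{lemma}

\begin{proof}
Put $\ub=2\uz/z_1$, so that $b_1=2x_n$.  We go from $\ux$ to $\ub$ in
$n$ rounds, numbered $r=n,\dots,1$.  Round $r$ has $r$ steps, with
indices $1,\dots,r$ in this order.  The step of index $j<r$ raises the
$j$-th coordinate to the value of the next one, and the last step
raises the $r$-th coordinate to $b_r$.  Thus round $r$ begins at
\[
 (x_{n-r+1},\dots,x_n,b_{r+1},\dots,b_n),
\]
all vertices lie in $\Gamma$, and the final one is $\ub$.  Condition
(W2) holds with equality inside a round.  It holds between rounds
because each round begins with index $1$.
\end{proof}

\begin{example}
For $n=3$, the three rounds are
\begin{align*}
 (x_1,x_2,1)&\to(x_2,x_2,1)\to(x_2,1,1)\to(x_2,1,b_3),\\
 (x_2,1,b_3)&\to(1,1,b_3)\to(1,b_2,b_3),\\
 (1,b_2,b_3)&\to(b_1,b_2,b_3).
\end{align*}
\end{example}

Together with Proposition \ref{compact:prop}, the following result
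proves Theorem \ref{intro:thm:X}.

\begin{proposition}
\label{paths:prop}
For each $F\in\cX$, there is a $1$-Lipschitz map $t\mapsto F_t$ from
$[0,N]$ to $\cX$ with $F_0=F$ and $F_N=\Sigma$.
\end{proposition}

\begin{proof}
Write $F=\limsup\tr B_k$ for a chain whose nodes $\ux^{(k)}$ have
distinct coordinates.  Choose a sequence $(\uz^{(k)})$ in $\Sigma^+$
which has every point of $\Sigma$ as a limit point, and let $C_k$ be a
block from $\ux^{(k)}$ to $\uz^{(k)}$ with $N$ steps.  The central
projection $\pi$ maps each step bijectively onto a line segment of
$\Sigma$, possibly a point, whose length is at most $1$.  Running
through the $i$-th segment at constant speed during $[i-1,i]$, we
obtain a $1$-Lipschitz parametrization $\uc_k\colon[0,N]\to\Sigma^+$
of $\tr C_k$.

For $t\in[0,N]$, let $C_{k,t}$ be the walk $C_k$ stopped at the point
corresponding to time $t$; for $t=0$, it is a single step of length
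zero and index $1$.  This walk goes from $\ux^{(k)}$ to $\uc_k(t)$.
Hence the concatenation $C_{k,t}\,B_k[\uc_k(t)]$ is a block from
$\ux^{(k)}$ to $\ux^{(k+1)}$, with trace
\[
 E_k(t)=\uc_k([0,t])\cup\tr B_k[\uc_k(t)].
\]
For fixed $t$ these blocks form a chain, so $F_t=\limsup E_k(t)$
belongs to $\cX$ by Proposition \ref{blocks:prop}.

Both sets in the above union are $1$-Lipschitz functions of $t$, the
second one by Lemma \ref{move:lemma}.  So the same is true of $E_k(t)$
and, by \eqref{blocks:eq:limsup}, of $F_t$.  Finally, $F_0=F$ because
$E_k(0)=\tr B_k$, and $F_N=\Sigma$ because $\uz^{(k)}\in E_k(N)$.
\end{proof}

\section{Topology of the spectra}
\label{sec:spectra}

It remains to return from limit sets to exponents.

\begin{proof}[Proof of Theorem \ref{intro:thm:main}]
The functions $f_i(\ux)=T_i(\ux)/(x_1+\cdots+x_n)$ are uniformly
continuous on $\Sigma$.  So the formula
\[
 M(F)=\big(\min f_1(F),\dots,\min f_m(F)\big)
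\]
defines a continuous map $M\colon\cH\to\bR^m$.  For an $n$-system
$\uP$, condition (S1) gives $T_i(\uP(q))/q=f_i(\pi(\uP(q)))$, and thus
$\mu_T(\uP)=M(\Omega(\uP))$.  By Theorem \ref{blocks:thm:Roy}, it
follows that $\image^*(\mu_T)=M(\cX)$.  This set is compact and
path-connected by Theorem \ref{intro:thm:X}.

For $d=1,\dots,n$, let $\iota_d\colon\bR^d\to\bR^n$ be the map which
inserts $n-d$ zeros in front of a point, and let $S_d$ be the set of
all $\mu_{T\circ\iota_d}(\uR)$ where $\uR$ is a proper $d$-system.
For $d=1$, Definition \ref{blocks:def:system} only allows $\uR(q)=q$,
so $S_1=\{T(\ue_n)\}$.  For $d\ge 2$, the set
$S_d=\image^*(\mu_{T\circ\iota_d})$ is compact by the above.  So
$\image(\mu_T)$ is compact provided that
\begin{equation}
\label{spectra:eq:union}
 \image(\mu_T)=S_1\cup\cdots\cup S_n.
\end{equation}

By Theorem \ref{blocks:thm:Roy}, the left side consists of the points
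$\mu_T(\uP)$ where $\uP$ is any $n$-system.  It contains each $S_d$,
since $\iota_d\circ\uR$ is an $n$-system whenever $\uR$ is a
$d$-system.  Conversely, let $\uP$ be an $n$-system, and let $d\ge1$
be the number of its unbounded components.  If $d=n$, then
$\mu_T(\uP)\in S_n$.  Otherwise, there is an $i_0\ge 1$ such that
$P_{n-d}(q_i)<P_{n-d+1}(q_i)$ for all $i\ge i_0$.  If we had
$j_i\le n-d$ for one such $i$, then (S3) would force the same for all
later $i$, and $P_n$ would be bounded.  Hence $j_i>n-d$ for all
$i\ge i_0$, and $P_1,\dots,P_{n-d}$ are eventually constant, say with
sum $c$.  For large $q$, the formula
\[
 \uR(q)=\big(P_{n-d+1}(q+c),\dots,P_n(q+c)\big)
\]
then defines a proper $d$-system such that $\uP-\iota_d\circ\uR$ is
bounded.  Thus $\mu_T(\uP)\in S_d$, which proves
\eqref{spectra:eq:union}.

Finally, take $m=1$ and $T(\ux)=x_n$, so that $S_1=\{1\}$.  In a
proper $d$-system $\uR$ with $d\ge2$, both indices $1$ and $d$ occur
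infinitely often.  So $j_i<j_{i+1}=d$ for infinitely many $i$.  For
these $i$, conditions (S1) and (S3) give $R_{j_i}(q_i)=R_d(q_i)$ and
therefore $R_d(q_i)\le q_i/2$.  Thus the non-empty set
$S_2\cup\cdots\cup S_n$ lies in $[0,1/2]$, and
\eqref{spectra:eq:union} shows that $\image(\mu_T)$ is not connected.
\end{proof}

\end{document}
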